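\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{ex}[thm]{\bf Example}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\tB}{\widetilde{\mathbf{B}}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\tU}{\widetilde{U}_q}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\mat}{\operatorname{mat}}
\newcommand{\ad}{\mathrm{ad}}

\numberwithin{equation}{section}

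\begin{document}
\title[The double RSK correspondence at all levels]
{Crystal bases of modified quantized enveloping algebras of type $A$:
the double RSK correspondence at all levels and the $\ast$-involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The crystal base of the modified quantized enveloping algebra of type $A$, of finite or infinite rank, is identified at every integral weight with an explicit set of pairs of non-negative integral matrices. Kashiwara's involution $\ast$ exchanges the two matrices and transposes them. In type $A_{+\infty}$, and at level zero in type $A_\infty$, this identification is shown to equal the one constructed by Kwon. This proves his conjecture on the $\ast$-crystal structure and extends his realization to all levels.
\end{abstract}

\maketitle

\section{Introduction}
Let $\g$ be a symmetrizable Kac-Moody algebra. The modified quantized enveloping algebra $\tU(\g)$ has a canonical basis by a theorem of Lusztig \cite{Lu}, and Kashiwara \cite{Kas94} described its crystal as
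\[
\B(\tU(\g))=\bigsqcup_{\Lambda}\B(\infty)\otimes T_\Lambda\otimes\B(-\infty),
\]
the union being over all integral weights. He also proved that the anti-involution $\ast$ permutes this set, and that the conjugates $\te_i^\ast,\tf_i^\ast$ of the crystal operators commute with all $\te_j,\tf_j$. In finite and affine types the resulting bicrystal has a Peter-Weyl type decomposition \cite{Kas94,BN}.

For the Lie algebra $\gl_{>0}$ of type $A_{+\infty}$, Kwon \cite[Theorem 5.5]{K} used insertion and tableau switching to construct an isomorphism of crystals
\[
\Psi:\B(\tU(\gl_{>0}))\longrightarrow \cM^\vee\otimes\cM,
\]
where $\cM$ is the crystal of finitely supported non-negative integral matrices. He did the same for the level zero part in the case of $\gl_\infty$, of type $A_\infty$ \cite[Theorem 7.4]{K}. Transposition of matrices provides a second family of operators $\te_i^t,\tf_i^t$, and he conjectured \cite[Conjecture 7.7]{K} that under these isomorphisms
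\begin{equation}\label{conj}
\te_i^t=\tf_i^\ast,\qquad \tf_i^t=\te_i^\ast\qquad\text{for all $i$}.
\end{equation}
In this paper we prove the conjecture and remove the restriction on the level. More generally, we treat $\gl_I$ for every interval $I\subset\Z$ and every weight in $\Z^I$.

We first describe the result for $\gl_\infty$. For $k\geq 0$, let $\M_k$ be the crystal of non-negative integral $\Z\times\Z$ matrices which differ in finitely many entries from ${\rm diag}(\ldots,k,k,0,0,\ldots)$. Let $\B(\tU(\gl_\infty))_{\pm k}$ be the part of level $\pm k$. We construct isomorphisms (Theorem \ref{levels})
\[
\B(\tU(\gl_\infty))_{k}\simeq \M_0^\vee\otimes\M_k,\qquad
\B(\tU(\gl_\infty))_{-k}\simeq \M_k^\vee\otimes\M_0 .
\]
They take $\B(\infty)\otimes T_\Lambda\otimes\B(-\infty)$ onto the set of $M^\vee\otimes N$ with $\wt(N^t)-\wt(M^t)=\Lambda$, and they turn the involution into
\begin{equation}\label{star}
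(M^\vee\otimes N)^\ast=(N^t)^\vee\otimes M^t .
\end{equation}

For an arbitrary interval and arbitrary weights, we obtain an isomorphism $\Phi$ satisfying \eqref{star} onto a set of \emph{admissible} bimatrices, defined by bounds on chains of non-zero entries (Theorem \ref{main}). It is unique as a morphism of bicrystals. Admissibility is automatic at a weight $\lambda$ exactly when the set of $i$ with $\lambda_i=0$ is unbounded above (Proposition \ref{free}), which is why no such condition appears for the usual weights of $\gl_{>0}$ and $\gl_\infty$. To compute $\Phi$, one applies the RSK correspondence to a single matrix with possibly negative diagonal, splits the resulting Gelfand-Tsetlin patterns into positive and negative parts, and applies the inverse correspondence to each part (Corollary \ref{formula}).

The existence of $\Phi$ does not yet prove \eqref{conj}, because the crystal has many automorphisms which do not respect the $\ast$-structure. The remaining step is the equality
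\[
\Psi=\Phi
\]
(Theorems \ref{compare} and \ref{levels}). Thus Kwon's isomorphisms satisfy \eqref{star}, and \eqref{conj} follows. We also obtain a description by skew bitableaux of $\B(\Lambda')\otimes\B(-\Lambda'')$ for dominant weights of any two levels (Corollary \ref{anylevel}). The case of equal levels is \cite[Proposition 7.1]{K}, while for different levels the multiplicities of the components were found in \cite[Theorem 6.5]{K}.

Several ingredients are known. The bicrystal form of the RSK correspondence, and its relation to jeu de taquin, are due to Danilov and Koshevoy \cite{DK} and van Leeuwen \cite{vL2}. Matrices with arbitrary diagonal go back to Beilinson, Lusztig and MacPherson \cite{BLM}, and Proposition \ref{triangular} reformulates the multisegment model of $\B(\infty)$ and its $\ast$-structure (see \cite{Cl,CT}). Lemma \ref{cartan} is a form of Stembridge's description of rational tableaux \cite{St}, cf.\ \cite{K09}. Lemma \ref{switch} is a matrix version of the agreement of the crystal commutor with tableau switching \cite{DK2} and with the map defined by $\ast$, the latter due to Kamnitzer and Tingley \cite{KT}. We prove these three statements in the form we need. Work subsequent to \cite{K} has dealt with extremal weight crystals of the other infinite rank types \cite{NS,He}, tensor products of extremal weight modules \cite{KL}, and a categorification of the bicrystal $\B(\tU(\g))$ \cite{Lee}. We know of no earlier proof of \eqref{conj} and no earlier bimatrix model at non-zero level.

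Section 2 fixes conventions on crystals and tableaux, and Section 3 treats crystals of single matrices. Section 4 contains the construction of $\Phi$. The conjecture for $\gl_{>0}$ is proved in Section 5, and Section 6 is devoted to $\gl_\infty$.

\section{Crystals}
\subsection{}\label{conventions}
Let $I$ be a non-empty interval in $\Z$ and $I^\circ=\{\,i\in I\,|\,i+1\in I\,\}$. A weight of $\gl_I$ is any element of $P_I=\Z^I$. We write $\epsilon_i$ for the unit vectors, and put $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\langle\lambda,h_i\rangle=\lambda_i-\lambda_{i+1}$ for $i\in I^\circ$. A weight is dominant if it is weakly decreasing. The Weyl group $\fS_I$ consists of the finitary permutations of $I$. We define $\lambda^\pm$ entrywise by $\lambda^\pm_i=\max(\pm\lambda_i,0)$.

Put $[n]=\{1,\ldots,n\}$ and $\N=\{1,2,\ldots\}$, so that $\gl_{>0}=\gl_\N$ and $\gl_\infty=\gl_\Z$. Statements about $[n]$ apply to any finite interval by translation.

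Our conventions on crystals and their duals are those of \cite[Section 2]{K}. In particular
\begin{equation}\label{tensor}
\varepsilon_i(b_1\otimes b_2)=\max\bigl(\varepsilon_i(b_1),\ \varepsilon_i(b_2)-\langle\wt b_1,h_i\rangle\bigr),
\end{equation}
and $\te_i$ (resp.\ $\tf_i$) acts on the first (resp.\ last) factor whose term attains the maximum. We have $(b_1\otimes b_2)^\vee=b_2^\vee\otimes b_1^\vee$. A morphism is a weight preserving map which commutes with all crystal operators. We write $b\equiv b'$ if an isomorphism between the connected components $C(b)$ and $C(b')$ sends $b$ to $b'$. For a subinterval $J$, the same relation for the restricted $\gl_J$-crystals is written $b\equiv_J b'$.

Each bicrystal below is a regular crystal with an involution $b\mapsto b^t$. Its second structure is given by $\te_i^t\,b=(\te_ib^t)^t$, $\tf_i^t\,b=(\tf_ib^t)^t$ and the weight $\wt(b^t)$. The operators of either structure commute with those of the other and preserve its weight. Hence $\tf_i^t\,b\equiv b$ whenever $\tf_i^t\,b\neq{\bf 0}$. Duals and tensor products are again bicrystals, with $(b^\vee)^t=(b^t)^\vee$ and $(b_1\otimes b_2)^t=b_1^t\otimes b_2^t$. A morphism of bicrystals is a morphism for both structures.

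For finite $I$, we say that a bicrystal is \emph{of Peter-Weyl type} if it is isomorphic to $\bigsqcup_\zeta\B(\zeta)\times\B(\zeta)$, where $\B(\zeta)$ runs over the highest weight crystals of all dominant $\zeta\in P_I$. An element $z$ is then determined by the equivalence classes of $z$ and $z^t$. Consequently there is exactly one morphism $z\mapsto z'$ between two such bicrystals. It is characterized by $z'\equiv z$ and $(z')^t\equiv z^t$, it is an isomorphism, and it commutes with $t$.

\subsection{}\label{modified}
Identify $\B(-\infty)$ with $\B(\infty)^\vee$ and put
\[
\tB_I=\bigsqcup_{\lambda\in P_I}\B(\infty)\otimes T_\lambda\otimes\B(-\infty),\qquad
u_\lambda=u_\infty\otimes t_\lambda\otimes u_{-\infty}.
\]
For $b=c_1\otimes t_\lambda\otimes c_2^\vee$ with $c_1,c_2\in\B(\infty)$, put $b^\vee=c_2\otimes t_{-\lambda}\otimes c_1^\vee$. This identifies $\tB_I$ with its dual. We use the following results of Kashiwara (\cite[Sections 2--5]{Kas94} and \cite[Proposition 8.2]{Kas95}).
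\begin{itemize}
\item[(K1)] The crystal $\tB_I$ is regular, and $b^\ast=c_1^\ast\otimes t_{-\wt b}\otimes(c_2^\ast)^\vee$. The operators $\te_i^\ast,\tf_i^\ast$ commute with all $\te_j,\tf_j$.
\item[(K2)] For dominant $\mu$, the highest weight crystal $\B(\mu)$ is identified with the set of $c\otimes t_\mu\in\B(\infty)\otimes T_\mu$ such that $\varepsilon_i(c^\ast)\leq\langle\mu,h_i\rangle$ for all $i$. For dominant $\mu$ and $\nu$, the map
\[
\iota_{\mu,\nu}:\B(\mu)\otimes\B(\nu)^\vee\to\tB_I,\quad
(c_1\otimes t_\mu)\otimes(c_2\otimes t_\nu)^\vee\mapsto c_1\otimes t_{\mu-\nu}\otimes c_2^\vee
\]
is an injective morphism.
\end{itemize}
We make $\tB_I$ a bicrystal by setting
\begin{equation}\label{bt}
b^t=(b^\ast)^\vee=c_2^\ast\otimes t_{\wt b}\otimes(c_1^\ast)^\vee .
\end{equation}
So on $\tB_I$ we have $\te_i^t=\tf_i^\ast$, $\tf_i^t=\te_i^\ast$ and $\wt(b^t)=\lambda$ by definition. By \eqref{tensor}, $\varepsilon_i(b^t)=\max(\varepsilon_i(c_2^\ast),\varepsilon_i(c_1^\ast)-\langle\lambda,h_i\rangle)$. Therefore
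\begin{equation}\label{image}
{\rm Im}\,\iota_{\mu,\nu}=\{\,b\,|\,\wt(b^t)=\mu-\nu,\ \ \varepsilon_i(b^t)\leq\langle\nu,h_i\rangle\ \text{for all $i$}\,\}.
\end{equation}

For a subinterval $J$, the crystal $\B(\infty)$ of $\gl_J$ is a $\ast$-stable subset of that of $\gl_I$. If it contains $c_1$ and $c_2$, we say that $b$ is \emph{supported in $J$}, and put $b|_J=c_1\otimes t_{\lambda|_J}\otimes c_2^\vee\in\tB_J$. The involution $t$ and the operators indexed by $J^\circ$ act on $b|_J$ and leave $\lambda_k$ unchanged for $k\notin J$. Every element is supported in a finite interval, so (K1) and (K2) for arbitrary $I$ and arbitrary weights follow from the finite rank case.

We put $\B(\lambda)=C(u_\lambda)$ for all $\lambda\in P_I$. For the usual weights of $\gl_{>0}$ and $\gl_\infty$ this is the extremal weight crystal, since the latter is connected \cite{K09,K11}.

\subsection{}
A semistandard tableau of finite skew shape is regarded as the tensor product of its entries, read down the columns starting from the rightmost one \cite{KN}. The tableaux of a partition shape $\sigma$ form $\B(\sigma)$, and $H_\sigma$ denotes the highest weight tableau. The number of parts of $\sigma$ is denoted by $\ell(\sigma)$.

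Let $I=[n]$, and let $z$ be an element of a disjoint union of highest weight crystals. For $k\in[n]$, let $\sh_k z$ be the highest weight of the $\gl_{[k,n]}$-component of $z$. These weights form a Gelfand-Tsetlin pattern. Since the branching rule is multiplicity free, $z\equiv z'$ if and only if $\sh_kz=\sh_kz'$ for all $k$. For partitions with $\ell(\sigma)+\ell(\tau)\leq m$, put
\[
[\sigma,\tau]_m=(\sigma_1,\sigma_2,\ldots,0,\ldots,0,\ldots,-\tau_2,-\tau_1)\in\Z^m .
\]
If $\ell(\sigma)+\ell(\tau)\leq n$, then $\B(\tau)^\vee\otimes\B(\sigma)$ has exactly one component of highest weight $[\sigma,\tau]_n$, called its \emph{Cartan component}.

\begin{lem}\label{cartan}
Let $\sigma,\tau$ be partitions with at most $n$ parts, and let $x\in\B(\sigma)$, $y\in\B(\tau)$. The inequalities
\begin{equation}\label{ineq}
\ell(\sh_kx)+\ell(\sh_ky)\leq n-k+1\qquad(k\in[n])
\end{equation}
hold if and only if $\ell(\sigma)+\ell(\tau)\leq n$ and $y^\vee\otimes x$ lies in the Cartan component. In that case
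\begin{equation}\label{split}
\sh_k(y^\vee\otimes x)=[\sh_kx,\sh_ky]_{n-k+1}\qquad(k\in[n]).
\end{equation}
\end{lem}
\pf Realize each $\B(\rho)$ by the semistandard tableaux whose shape is $\rho$ rotated by $180^\circ$. In such a tableau $z$, the entries $\geq k$ fill the rotated diagram of $\sh_kz$. A sequence of columns aligned at the bottom is a tableau of this kind if and only if
\begin{equation}\label{columns}
|C\cap[k,n]|\leq|C'\cap[k,n]|\qquad(k\in[n])
\end{equation}
whenever $C'$ is the right neighbour of $C$.

Regard $y$ as having $c\geq1$ columns, some possibly empty. Replace every column by its complement in $[n]$ and reverse the order of the columns. By \eqref{columns} this gives a bijection $y\mapsto\overline y$ onto the tableaux of rotated shape $(c^n)+[\emptyset,\tau]_n$, and
$\sh_k\overline y=(c^{n-k+1})+[\emptyset,\sh_ky]_{n-k+1}$.
The complement of a column is its dual up to a weight shift by $(1^n)$. Hence $\overline y$ is $y^\vee$ up to a weight shift by $(c^n)$.

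Place $x$ to the left of $\overline y$. The column word of this array is $\overline y\otimes x$. The two columns which meet contain $\ell(\sh_kx)$ and $n-k+1-\ell(\sh_ky)$ entries $\geq k$, respectively. So the array is a tableau of rotated shape exactly when \eqref{ineq} holds. If $\ell(\sigma)+\ell(\tau)\leq n$, then every tableau of rotated shape $(c^n)+[\sigma,\tau]_n$ arises in this way, and these tableaux form the Cartan component. Counting the entries $\geq k$ in each row gives \eqref{split}. \qed

\section{Integral matrices and the RSK correspondence}
\subsection{}\label{matrices}
Let $\A_I$ be the set of integral $I\times I$ matrices whose off-diagonal entries are non-negative and almost all zero. Let $\cM_I\subset\A_I$ consist of those whose diagonal entries are also non-negative. We write $E_{jk}$ for the matrix units, $D_\lambda$ for the diagonal matrix with diagonal $\lambda$, and $A^t$ for the transpose of $A$.

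Let $\wt A$ be the sequence of column sums of $A\in\A_I$. For $i\in I^\circ$ and $k\in I$, put
\[
s_{i,k}(A)=\sum_{j\leq k}A_{j,i+1}-\sum_{j<k}A_{j,i},\qquad
\varepsilon_i(A)=\max_k s_{i,k}(A),
\]
and $\varphi_i(A)=\varepsilon_i(A)+\langle\wt A,h_i\rangle$. We define
\begin{equation}\label{operators}
\te_iA=A-E_{k,i+1}+E_{k,i},\qquad \tf_iA=A-E_{k',i}+E_{k',i+1},
\end{equation}
where $k$ is the smallest and $k'$ the largest index attaining the maximum, except that $\te_iA={\bf 0}$ if $\varepsilon_i(A)=0$ and $\tf_iA={\bf 0}$ if $\varphi_i(A)=0$.

On $\cM_I$ this is the tensor product rule for the rows, taken from top to bottom and viewed as one-row tableaux, as in \cite{K}. The crystal form of the RSK correspondence \cite{DK,vL2} says that $\cM_{[n]}$ is a bicrystal under transposition, and that
\begin{equation}\label{rsk}
\cM_{[n]}\simeq\bigsqcup_{\ell(\sigma)\leq n}\B(\sigma)\times\B(\sigma).
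\end{equation}
The rule \eqref{operators} involves only the columns $i$ and $i+1$, and $s_{i,k}$ does not change when the same integer is added to $A_{ii}$ and $A_{i+1,i+1}$. Adding multiples of the identity matrix, we see from \eqref{rsk} that $\A_{[n]}$ is a bicrystal of Peter-Weyl type. Working on finite blocks, we see that $\A_I$ and $\cM_I$ are bicrystals for every $I$.

If $m=\langle\lambda,h_i\rangle\geq0$, then \eqref{operators} gives $(\tf_i^t)^m\tf_i^mD_\lambda=D_{\lambda-m\alpha_i}$. Hence, for $I=[n]$,
\begin{equation}\label{diagonal}
\text{$\sh_kD_\lambda$ is the decreasing rearrangement of $(\lambda_k,\ldots,\lambda_n)$.}
\end{equation}

For dominant $\kappa,\mu\in P_I$ with $\kappa_i\leq\mu_i$ for all $i$, let $SST_I(\mu/\kappa)$ be the set of semistandard fillings of $\{\,(i,j)\,|\,\kappa_i<j\leq\mu_i\,\}$ by elements of $I$ in which almost all entries equal their row index. For such a tableau $X$, let $\mat(X)\in\cM_I$ have as its $(i,k)$ entry the number of $k$'s in row $i$. Column strictness between the rows $i$ and $i+1$ means that $s_{i,k}(\mat(X)^t)\leq\kappa_i-\kappa_{i+1}$ for all $k$. Thus, for any $N\in\cM_I$ and $\kappa\in P_I$, with $\mu=\kappa+\wt N^t$, we have
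\begin{equation}\label{skew}
\varepsilon_i(N^t)\leq\langle\kappa,h_i\rangle\ \text{for all $i$}
\iff
\begin{cases}\text{$\kappa$ and $\mu$ are dominant, and}\\ N\in\mat(SST_I(\mu/\kappa)).\end{cases}
\end{equation}
Here dominance follows from $\varepsilon_i(N^t),\varphi_i(N^t)\geq0$. In particular $\mat(SST_I(\mu/\kappa))$ is a subcrystal of $\cM_I$. For finite shapes $\mat$ is a morphism, since the row and column readings give the same crystal structure. For infinite shapes we use $\mat$ to define the crystal structure on $SST_I(\mu/\kappa)$.

\subsection{}
Let $I=[n]$. We recall the multisegment, or large tableau, model of $\B(\infty)$ \cite{Cl,CT}. Given $c\in\B(\infty)$, choose a partition $\mu$ with $c\otimes t_\mu\in\B(\mu)$, and let $T$ be the corresponding tableau. Then
\begin{equation}\label{Aplus}
A_+(c)=\mat(T)-D_\mu
\end{equation}
is independent of $\mu$. The map $A_+$ is a weight preserving bijection from $\B(\infty)$ to the upper triangular matrices in $\A_{[n]}$ with zero row sums. We have $\varepsilon_i(c)=\max_{k\leq i}s_{i,k}(A_+(c))$, and the operators, when non-zero, are given by \eqref{operators} with the maximum taken over $k\leq i$.

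Rotating matrices by $180^\circ$ exchanges the rules for $\te_i$ and $\tf_{n-i}$. We therefore have a similar bijection $A_-$ from $\B(-\infty)$ to the lower triangular matrices with zero row sums, where now the maximum is taken over $k>i$. Define a bijection $\Xi:\tB_{[n]}\to\A_{[n]}$ by
\[
\Xi(c_1\otimes t_\lambda\otimes c_2^\vee)=A_+(c_1)+D_\lambda+A_-(c_2^\vee).
\]

\begin{prop}\label{triangular}
The map $\Xi$ is an isomorphism of crystals, and $\Xi(b^t)=\Xi(b)^t$ for all $b$. In particular $\tB_{[n]}$ is of Peter-Weyl type.
\end{prop}
\pf For $b=c_1\otimes t_\lambda\otimes c_2^\vee$, triangularity gives
\[
s_{i,k}(\Xi(b))=
\begin{cases}
s_{i,k}(A_+(c_1)),&\text{if $k\leq i$},\\
s_{i,k}(A_-(c_2^\vee))-\langle\wt c_1+\lambda,h_i\rangle,&\text{if $k>i$}.
\end{cases}
\]
Comparison with \eqref{tensor} proves the first assertion.

For $c\in\B(\infty)$, define $\theta(c)\in\B(\infty)$ by requiring that $A_-(\theta(c)^\vee)$ and $A_+(c)^t$ agree off the diagonal. Both $\Xi(b^t)$ and $\Xi(b)^t$ have row sums $\wt b$. So by \eqref{bt} it suffices to show that $\theta(c)=c^\ast$. We use induction on the height of $-\wt c$, the case $c=u_\infty$ being clear.

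Let $c\neq u_\infty$. Choose a dominant $\lambda$ with $\langle\lambda,h_j\rangle=\varepsilon_j(c^\ast)$ for all $j$, and choose $i$ with $\varepsilon_i(c^\ast)>0$. By (K2), $b=c\otimes t_\lambda\otimes u_{-\infty}$ lies in $C(u_\lambda)$. From \eqref{tensor} and \eqref{bt} we get
\[
\tf_i^t\,u_\lambda=u_\infty\otimes t_{\lambda-\alpha_i}\otimes\te_iu_{-\infty},\qquad
\tf_i^t\,b=c'\otimes t_{\lambda-\alpha_i}\otimes u_{-\infty},
\]
where $c'=(\te_ic^\ast)^\ast$. The maps $\Xi\circ\tf_i^t$ and $\tf_i^t\circ\Xi$ both send $u_\lambda$ to $D_\lambda-E_{ii}+E_{i+1,i}$. They commute with all $\te_j,\tf_j$, so they also agree at $b$. Transposing the resulting equality and applying $\Xi^{-1}$ gives
\[
u_\infty\otimes t_{\wt b}\otimes\theta(c')^\vee=\tf_i\bigl(u_\infty\otimes t_{\wt b}\otimes\theta(c)^\vee\bigr).
\]
Hence $\te_i\theta(c)=\theta(c')$, which equals $\te_ic^\ast$ by induction. Thus $\theta(c)=c^\ast$. \qed

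\section{Combinatorial description of $\B(\tU(\gl_I))$}
\subsection{}\label{finite}
Consider the bicrystal $\tM_I=\cM_I^\vee\otimes\cM_I$ of \emph{bimatrices}. It carries the involutions
\[
(M^\vee\otimes N)^t=(M^t)^\vee\otimes N^t,\qquad (M^\vee\otimes N)^\vee=N^\vee\otimes M .
\]
For $\lambda\in P_I$, put $\Delta_\lambda=D_{\lambda^-}^\vee\otimes D_{\lambda^+}$.

Suppose first that $I$ is finite with largest element $n$. For $N\in\cM_I$, let $\ell_k(N)$ be the largest $r$ for which $N$ has non-zero entries at positions $(i_1,j_1),\ldots,(i_r,j_r)$ with $i_1<\cdots<i_r$ and $k\leq j_1<\cdots<j_r$. We call $M^\vee\otimes N$ \emph{admissible} if for all $k\in I$
\begin{equation}\label{admissible}
\ell_k(M)+\ell_k(N)\leq n-k+1,\qquad \ell_k(M^t)+\ell_k(N^t)\leq n-k+1 .
\end{equation}
Let $\tM_I^{\ad}$ be the set of admissible bimatrices.

\begin{prop}\label{finite iso}
For finite $I$, the set $\tM_I^{\ad}$ is a bicrystal of Peter-Weyl type. The unique isomorphism of bicrystals $\Phi_I:\tB_I\to\tM_I^{\ad}$ commutes with $t$ and $\vee$, and sends $u_\lambda$ to $\Delta_\lambda$ for every $\lambda\in P_I$.
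\end{prop}
\pf Let $I=[n]$. By \eqref{rsk},
\[
\tM_I\simeq\bigsqcup_{\sigma,\tau}\bigl(\B(\tau)^\vee\otimes\B(\sigma)\bigr)\times\bigl(\B(\tau)^\vee\otimes\B(\sigma)\bigr).
\]
Schensted's theorem on longest monotone subwords \cite[Chapter 3]{Fu} gives $\ell_k(N)=\ell(\sh_kN)$. So, by Lemma \ref{cartan}, a bimatrix is admissible if and only if $\ell(\sigma)+\ell(\tau)\leq n$ and both of its coordinates lie in the Cartan component. Every dominant weight equals $[\sigma,\tau]_n$ for exactly one such pair $(\sigma,\tau)$. This proves the first assertion.

By Proposition \ref{triangular} and Section \ref{conventions}, $\Phi_I$ exists and is characterized by $\Phi_I(b)\equiv b$ and $\Phi_I(b)^t\equiv b^t$. Hence it commutes with $t$ and $\vee$. The bimatrix $\Delta_\lambda$ is admissible because $\lambda^+$ and $\lambda^-$ have disjoint supports. By \eqref{split} and \eqref{diagonal}, $\Delta_\lambda\equiv D_\lambda=\Xi(u_\lambda)$. Since $\Delta_\lambda$ and $u_\lambda$ are fixed by $t$, we get $\Phi_I(u_\lambda)=\Delta_\lambda$. \qed\vskip 2mm

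Combining the characterization of $\Phi_I$ with \eqref{split} and Proposition \ref{triangular}, we obtain the following rule.

\begin{cor}\label{formula}
Let $b\in\tB_{[n]}$ and $A=\Xi(b)$. Then $\Phi_{[n]}(b)=M^\vee\otimes N$, where $M$ and $N$ are determined through \eqref{rsk} by
\[
[\sh_kN,\sh_kM]_{n-k+1}=\sh_kA,\qquad [\sh_kN^t,\sh_kM^t]_{n-k+1}=\sh_kA^t\qquad(k\in[n]).
\]
\end{cor}

\begin{ex}\label{example}{\rm
Let $n=4$ and $b=\iota_{(3,2),(3,2,1)}(S\otimes T^\vee)$, where $S$ has rows $112,\,23$ and $T$ has rows $122,\,23,\,4$. Then
\[
A=\Xi(b)=\begin{pmatrix}-1&1&0&0\\ 1&-2&1&0\\ 0&0&-1&0\\ 1&0&0&-1\end{pmatrix}.
\]
Apply the RSK correspondence to the last columns, and to the last rows, of $A+D_{(2^4)}$, and subtract $2$ from all parts. For $k=1,\ldots,4$ this gives
\[
\begin{array}{lllll}
\sh_kA:&(2,0,-1,-2),&(0,-1,-1),&(0,-1),&(-1),\\
\sh_kA^t:&(2,0,-1,-2),&(1,-1,-1),&(0,-1),&(0).
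\end{array}
\]
The positive parts give $N=E_{11}+E_{21}$, and the negative parts give $M=E_{12}+E_{21}+E_{34}$.}
\end{ex}

\subsection{}
Now let $I$ be arbitrary, and let $J\subset I$ be a finite interval. We call $M^\vee\otimes N\in\tM_I$ \emph{$J$-admissible} if its $J\times J$ block is admissible and it agrees with some $\Delta_\lambda$ outside this block. The second condition says that, outside the block, $M$ and $N$ are diagonal with $M_{kk}N_{kk}=0$.

A $J$-admissible bimatrix is $J'$-admissible for every finite interval $J'\supset J$. Indeed, adjoining an index at the right end of $J$ increases the right-hand sides of \eqref{admissible} by one and the left-hand sides by at most one, and the new inequalities hold since $M_{kk}N_{kk}=0$. Adjoining an index $k$ at the left end leaves the old inequalities unchanged, and the new ones follow from those for $k+1$.

We call a bimatrix \emph{admissible} if it is $J$-admissible for some finite $J$, and again write $\tM_I^{\ad}$ for the set of these.

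\begin{thm}\label{main}
For every interval $I$, the set $\tM_I^{\ad}$ is a sub-bicrystal of $\tM_I$, and there is a unique morphism of bicrystals $\Phi=\Phi_I:\tB_I\to\tM_I^{\ad}$. It has the following properties.
\begin{itemize}
\item[(1)] For every $\lambda\in P_I$, it sends $u_\lambda$ to $\Delta_\lambda$ and restricts to an isomorphism
\[
\B(\infty)\otimes T_\lambda\otimes\B(-\infty)\simeq\{\,M^\vee\otimes N\in\tM_I^{\ad}\,|\,\wt N^t-\wt M^t=\lambda\,\}.
\]
\item[(2)] If $\Phi(b)=M^\vee\otimes N$, then $\Phi(b^\ast)=(N^t)^\vee\otimes M^t$.
\item[(3)] If $b$ is supported in an interval $J$ and $\wt b^t=\lambda$, then the $J\times J$ block of $\Phi(b)$ is $\Phi_J(b|_J)$, and $\Phi(b)$ agrees with $\Delta_\lambda$ outside this block.
\end{itemize}
\end{thm}
\pf For finite $J$, the prescription (3) defines a bijection $\Phi^J$ from the elements supported in $J$ to the $J$-admissible bimatrices. By Proposition \ref{finite iso}, it preserves both weights, commutes with $t$, $\vee$ and the operators of both structures indexed by $J^\circ$, and sends $u_\lambda$ to $\Delta_\lambda$ for all $\lambda\in P_I$.

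Let $J\subset J'$ be finite. Since $\tB_J$ is of Peter-Weyl type, every $b$ supported in $J$ is obtained from some $u_\lambda$ by operators of the two structures indexed by $J^\circ$. Both $\Phi^J$ and $\Phi^{J'}$ commute with these operators, and they agree at $u_\lambda$. Hence they agree at $b$. So the maps $\Phi^J$ combine to a bijection $\Phi:\tB_I\to\tM_I^{\ad}$ which commutes with $t$, $\vee$ and all operators. In particular $\tM_I^{\ad}$ is a sub-bicrystal and (1) holds. Property (2) follows from $b^\ast=(b^t)^\vee$. Property (3) for infinite $J$ follows by choosing a finite subinterval which supports $b$.

Let $\Phi'$ be another morphism and put $b'=\Phi^{-1}\Phi'(b)$. For a finite $J$ supporting $b$ and $b'$, we have $b\equiv_Jb'$ and $b^t\equiv_J(b')^t$, so $b|_J=b'|_J$. Since also $\wt b^t=\wt (b')^t$, we conclude that $b=b'$. \qed

\subsection{}
Let $\tM(\lambda)$ be the set of all $M^\vee\otimes N\in\tM_I$ with $\wt N^t-\wt M^t=\lambda$ which differ from $\Delta_\lambda$ in finitely many entries. It contains the right-hand side of Theorem \ref{main} (1). We determine when the two sets coincide.

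\begin{prop}\label{free}
The map $\Phi$ sends $\B(\infty)\otimes T_\lambda\otimes\B(-\infty)$ onto $\tM(\lambda)$ if and only if the set $\{\,k\in I\,|\,\lambda_k=0\,\}$ has no upper bound in $\Z$.
\end{prop}
\pf Suppose that the set is unbounded, and let a bimatrix agree with $\Delta_\lambda$ outside the block of $J=[m,n]$. Choose $n'$ so that $[n+1,n']$ contains at least $|J|$ zeros of $\lambda$. For the block of $[m,n']$ and $k\in J$, the left-hand sides of \eqref{admissible} are at most
\[
2(n-k+1)+(n'-n-|J|)\leq n'-k+1 .
\]
For $k>n$ the inequalities are clear. Hence the bimatrix is admissible.

Otherwise, choose $m\in I$ such that $\lambda_k\neq0$ for all $k\in I$ with $k>m$, and add $E_{mm}$ to both matrices of $\Delta_\lambda$. If the result were $J$-admissible, then $J$ would contain $m$. But for $n=\max J$ and $k=m$, the left-hand sides of \eqref{admissible} equal $n-m+2$. \qed

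\begin{prop}\label{bitableaux}
For dominant $\mu,\nu\in P_I$, the map $\Phi\circ\iota_{\mu,\nu}$ is an isomorphism from $\B(\mu)\otimes\B(\nu)^\vee$ onto the set of admissible bimatrices of the form $\mat(Y)^\vee\otimes\mat(X)$, where $Y\in SST_I(\nu/\kappa)$ and $X\in SST_I(\mu/\kappa)$ for a common dominant $\kappa$.
\end{prop}
\pf Let $\Phi(b)=M^\vee\otimes N$. The condition $\wt b^t=\mu-\nu$ says that $\nu-\wt M^t$ and $\mu-\wt N^t$ are the same weight $\kappa$. By \eqref{tensor},
\[
\varepsilon_i(b^t)=\varepsilon_i\bigl((M^t)^\vee\otimes N^t\bigr)=\langle\wt M^t,h_i\rangle+\max\bigl(\varepsilon_i(M^t),\varepsilon_i(N^t)\bigr).
\]
So the inequalities in \eqref{image} say that $\varepsilon_i(M^t)$ and $\varepsilon_i(N^t)$ are at most $\langle\kappa,h_i\rangle$. Now apply \eqref{skew}. \qed\vskip 2mm

We next record the Peter-Weyl type decomposition. Its first part is a limit of the finite type decomposition of \cite{Kas94}. For finitely supported weights of $\gl_{>0}$ and $\gl_\infty$, the second part is due to Kwon \cite{K09,K11}.

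\begin{cor}\label{PW}
As a bicrystal, $\tB_I\simeq\bigsqcup_{\lambda\in P_I/\fS_I}\B(\lambda)\times\B(\lambda)$. If the zeros of $\lambda$ are unbounded above, then $\B(\lambda)\simeq\B(\lambda^-)^\vee\otimes\B(\lambda^+)$.
\end{cor}
\pf For a monomial $y$ in the operators $\te_i,\tf_i$, let $y^t$ be the same monomial in $\te_i^t,\tf_i^t$. The rule $(xu_\lambda,yu_\lambda)\mapsto xy^tu_\lambda$ defines an isomorphism from $\B(\lambda)\times\B(\lambda)$ onto the bicrystal component of $u_\lambda$. Indeed, by Proposition \ref{triangular} this holds when the indices are restricted to $J^\circ$ for any finite $J$. Every component contains some $u_\lambda$. By \eqref{diagonal}, operators indexed by $J^\circ$ connect $u_\lambda$ to $u_{\lambda'}$ if and only if $\lambda'\in\fS_J\lambda$. This proves the first assertion.

By Theorem \ref{main}, $\B(\lambda^\pm)\simeq C(D_{\lambda^\pm})$ and
\[
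\B(\lambda)\simeq C(\Delta_\lambda)\subset C(D_{\lambda^-})^\vee\otimes C(D_{\lambda^+})\subset\tM(\lambda).
\]
Under the hypothesis, each element $z$ of this tensor product is admissible. So for large finite $J$, both $z$ and $\Delta_\lambda$ lie in the Cartan component of the tensor product of the $\gl_J$-components of $D_{\lambda^-}^\vee$ and $D_{\lambda^+}$. Hence $z\in C(\Delta_\lambda)$. \qed

\section{The $\ast$-crystal structure on $\B(\tU(\gl_{>0}))$}
In this section $I=\N$, and all shapes are finite. The crystal $\B(\tU(\gl_{>0}))$ of \cite{K} is the part of $\tB_\N$ with finitely supported $\lambda$. We show that Kwon's isomorphism is the restriction of $\Phi$ to this part.

\subsection{}
Let $\lambda\subset\mu$ be partitions and let $X$ be a semistandard tableau of shape $\mu/\lambda$. Switching $H_\lambda$ past $X$ produces the rectification $\jmath(X)\equiv X$, of some shape $\sigma$, and a Littlewood-Richardson tableau $\jmath(X)_R$ of shape $\mu/\sigma$ and content $\lambda$. This pair determines $X$.

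Switching commutes with standardization and can be carried out by successive jeu de taquin slides (\cite{BSS}, \cite[Section 2.2]{vL1}). This gives the following recursion. Let $l=\ell(\lambda)>0$, and let $X_1$ be obtained from $X$ by the slide into the cell $(l,\lambda_l)$. Suppose that the slide ends in row $j\geq l$, so that $X_1$ has shape $(\mu-\epsilon_j)/(\lambda-\epsilon_l)$. Then $\jmath(X)_R$ is obtained by appending an $l$ to row $j$ of $\jmath(X_1)_R$, and this entry is the rightmost $l$ in $\jmath(X)_R$. In particular no $l$ occurs above row $j$.

\begin{lem}\label{switch}
For $X\in SST_\N(\mu/\lambda)$ and any positive integer $p\geq\ell(\mu)$, we have
\[
\mat(X)^t\ \equiv_{[p]}\ \bigl(\mat(\jmath(X)_R)-D_\mu\bigr)^\vee .
\]
\end{lem}
\pf We use induction on $|\lambda|$. If $\lambda=\emptyset$, both sides are highest weight elements of weight $\mu$, the left-hand side by \eqref{skew}. Otherwise take $l$, $j$ and $X_1$ as above, and put
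\[
A=\mat(\jmath(X)_R)-D_\mu,\qquad A_1=\mat(\jmath(X_1)_R)-D_{\mu-\epsilon_j}=A-E_{jl}+E_{jj}.
\]
Since $j\leq p$, the induction step follows from the two identities
\begin{equation}\label{two}
\mat(X_1)^t=\te_{j-1}\cdots\te_l\,\mat(X)^t,\qquad A_1=\tf_{j-1}\cdots\tf_l\,A .
\end{equation}

For the first identity, note that horizontal moves of the hole do not change the matrix of the filling. Consider the vertical move in which the hole is at $(k,c)$ and the entry $x$ below it moves up, where $l\leq k<j$. Let $N$ be the matrix just before this move. Row $k+1$ starts in column $1$. Let row $k$, including the hole, start in column $a+1$. We have
\[
s_{k,m}(N^t)=\#\{\text{entries $\leq m$ in row $k+1$}\}-\#\{\text{entries $<m$ in row $k$}\}.
\]
Each entry of row $k+1$ outside the columns $1,\ldots,a$ and $c$ has a smaller entry directly above it. Hence $s_{k,m}(N^t)\leq a+1$ for all $m$, and $s_{k,m}(N^t)\leq a$ for $m<x$. The entries to the right of the hole are $\geq x$, so $s_{k,x}(N^t)\geq c-(c-1-a)=a+1$. Thus $x$ is the smallest index attaining the maximum, and the move changes $N^t$ into $\te_kN^t$.

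For the second identity, put $A^{(k)}=A-E_{jl}+E_{jk}$, so that $A^{(l)}=A$ and $A^{(j)}=A_1$. Let $l\leq k<j$. The tableau $\jmath(X)_R$ has no entry greater than $l$, and no $l$ above row $j$. So column $k+1$ of $A^{(k)}$ vanishes apart from its diagonal entry $-\mu_{k+1}$. Column $k$ has diagonal entry $-\mu_k$, vanishes elsewhere above row $j$, and is positive in row $j$. Therefore $s_{k,m}(A^{(k)})$ equals $0$ for $m\leq k$, equals $\mu_k-\mu_{k+1}\geq0$ for $k<m\leq j$, and is less than $\mu_k-\mu_{k+1}$ for $m>j$. Its value for large $m$ is $-\langle\wt A^{(k)},h_k\rangle$, so $\varphi_k(A^{(k)})>0$. The largest index attaining the maximum is $j$, and hence $\tf_kA^{(k)}=A^{(k+1)}$. This proves \eqref{two}. \qed

\subsection{}
We recall the construction of \cite[Sections 4 and 5]{K}. Every element $z$ of a finite tensor product of tableau crystals and their duals is equivalent to $V^\vee\otimes U$ for unique tableaux $U,V$ of partition shapes. If these shapes are $\sigma$ and $\tau$, respectively, we call $(\sigma,\tau)$ the \emph{type} of $z$.

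Let $\mu,\nu$ be partitions, and let $S\otimes T^\vee\in\B(\mu)\otimes\B(\nu)^\vee$ be equivalent to $V^\vee\otimes U$, of type $(\sigma,\tau)$. Read the entries $k_1,\ldots,k_r$ of $T$ up the columns, starting from the leftmost one, so that $T^\vee=k_1^\vee\otimes\cdots\otimes k_r^\vee$. Let $(\sigma^a,\tau^a)$ be the type of
\[
z_a=S\otimes k_1^\vee\otimes\cdots\otimes k_a^\vee\qquad(0\leq a\leq r).
\]
These types are the shapes of the intermediate bitableaux in the insertion algorithm of \cite{K}, since insertion preserves equivalence \cite[Proposition 4.2]{K}. At step $a$, either a box is removed from some row $j$ of $\sigma^{a-1}$, or a box is added to some row $j$ of $\tau^{a-1}$. Write $j$ or $-j$, respectively, in the cell of $k_a$.

The positive entries so obtained form a tableau $W_+$ of some partition shape $\lambda$, and the negative ones form a tableau $W_-$ of shape $\nu/\lambda$. There are unique $X\in SST_\N(\mu/\lambda)$ and $Y\in SST_\N(\nu/\lambda)$ such that
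\begin{equation}\label{XY}
\begin{aligned}
\jmath(X)&=U,&\qquad \mat(\jmath(X)_R)&=\mat(W_+)^t,\\
\jmath(Y)&=V,&\jmath(Y)_R&=\jmath(W_-)_R .
\end{aligned}
\end{equation}
By \cite[Proposition 5.1]{K}, the map
\[
\psi_{\mu,\nu}(S\otimes T^\vee)=\mat(Y)^\vee\otimes\mat(X)
\]
is an injective morphism of crystals. The isomorphism $\Psi$ of \cite[Theorem 5.5]{K} is defined by $\Psi\circ\iota_{\mu,\nu}=\psi_{\mu,\nu}$ for all $\mu,\nu$.

\begin{thm}\label{compare}
We have $\psi_{\mu,\nu}=\Phi\circ\iota_{\mu,\nu}$ for all partitions $\mu,\nu$. Hence $\Psi=\Phi$ on $\B(\tU(\gl_{>0}))$.
\end{thm}
\pf Both maps are morphisms, so it suffices to compare them at one element of each connected component. Fix a positive integer $p_0\geq\ell(\mu),\ell(\nu)$ and put $p=2p_0$. Given an element, choose $n\geq p+|\nu|$ bounding its entries, and apply the operators $\te_i$ with $i<n$ as long as possible. We arrive at a $\gl_{[n]}$-highest weight element $H_\mu\otimes T^\vee$, where $T$ has entries in $[n]$. Let $b$ be its image under $\iota_{\mu,\nu}$, and keep the above notation with $S=H_\mu$.

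\medskip\noindent\textsc{Step 1.} Let $T_+$ and $T_-$ be the subtableaux of $T$ formed by the entries $\leq p$ and $>p$. We claim that $W_+=T_+$ and $Y=T_-$.

Each $z_a$ is a $\gl_{[n]}$-highest weight element, of weight $\zeta^a=\mu-\epsilon_{k_1}-\cdots-\epsilon_{k_a}$. Replacing $k_a\otimes\cdots\otimes k_1$ by the equivalent tableau and using (K2), we see that $z_a$ is equivalent to an element of $\tB_\N$ supported in $[n]$. Since $\tB_{[n]}$ is of Peter-Weyl type, this element is obtained from $u_{\zeta^a}$ by operators $\tf_i^t$. These preserve the $\gl_{>0}$-equivalence class. Hence
\[
z_a\equiv u_{\zeta^a}\equiv\Delta_{\zeta^a}.
\]
By \eqref{diagonal}, it follows that $\zeta^a|_{[n]}=[\sigma^a,\tau^a]_n$. Taking $a=r$, we also see that $V\equiv D_{(\zeta^r)^-}$ is the $\gl_{[n]}$-lowest weight tableau of shape $\tau$ with entries in $[n]$.

If the $k_a$-th coordinate of $\zeta^{a-1}$ is positive, then step $a$ removes a box from row $k_a$ of $\sigma^{a-1}$, and $k_a\leq\ell(\mu)\leq p$. Otherwise step $a$ adds a box to row $n+1-k_a$ of $\tau^{a-1}$. In that case $n+1-k_a\leq|\nu|$, so $k_a>p$. Thus $W_+=T_+$, and $W_-$ is obtained from $T_-$ by subtracting $n+1$ from each entry. In particular $\jmath(T_-)_R=\jmath(W_-)_R$.

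The initial subwords of the word of $T_-^\vee$ have the dominant weights $[\emptyset,\tau^a]_n$. So $T_-^\vee$ is a $\gl_{[n]}$-highest weight element of weight $[\emptyset,\tau]_n$, and $\jmath(T_-)=V$. By \eqref{XY}, $Y=T_-$.

\medskip\noindent\textsc{Step 2.} Put $M=\mat(Y)$ and $N=\mat(X)$. We claim that
\begin{equation}\label{key}
b^t\equiv_{[p]}(M^t)^\vee\otimes N^t .
\end{equation}
We have $b^\vee=\iota_{\nu,\mu}(T\otimes H_\mu^\vee)$, so \eqref{Aplus} gives $\Xi(b^\vee|_{[n]})=\mat(T)-D_\mu$. By Proposition \ref{triangular}, Step 1 and \eqref{XY},
\[
(b^t)^\vee\equiv_{[n]}\mat(T)^t-D_\mu=A+M^t,\qquad\text{where } A=\mat(\jmath(X)_R)-D_\mu .
\]
The matrix $A$ vanishes outside $[p]\times[p]$, and the first $p$ rows of $M^t$ vanish. Adding a large multiple of $D_{(1^p)}$ makes $A$ non-negative and commutes with the $\gl_{[p]}$-operators. Since a non-negative matrix is the tensor product of its rows, we obtain $A+M^t\equiv_{[p]}A\otimes M^t$. Taking duals and applying Lemma \ref{switch} gives \eqref{key}.

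\medskip\noindent\textsc{Step 3.} Write $\Phi(b)=M_1^\vee\otimes N_1$. Both $M_1^\vee\otimes N_1$ and $M^\vee\otimes N$ are equivalent to $b$. By the uniqueness of $U$ and $V$, we get $M_1\equiv M$ and $N_1\equiv N$.

By Theorem \ref{main} (3), $M_1$ and $N_1$ are finitely supported. So Proposition \ref{bitableaux} shows that they are the matrices of tableaux of shapes $\nu/\kappa$ and $\mu/\kappa$ for a partition $\kappa$. Hence all of $M^t,N^t,M_1^t,N_1^t$ vanish outside their first $p_0$ columns. As $p=2p_0$, both $(M^t)^\vee\otimes N^t$ and $(M_1^t)^\vee\otimes N_1^t$ satisfy \eqref{ineq} for $\gl_{[p]}$. Both are $\gl_{[p]}$-equivalent to $b^t$, by \eqref{key} and Theorem \ref{main}. Now \eqref{split} gives $M^t\equiv_{[p]}M_1^t$ and $N^t\equiv_{[p]}N_1^t$.

All letters involved in these last two equivalences lie in $[p]$. So $M$ and $M_1$ correspond to the same pair of tableaux under the RSK correspondence, and so do $N$ and $N_1$. Therefore $M=M_1$ and $N=N_1$. \qed

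\begin{cor}
Kwon's isomorphism $\Psi$ for $\gl_{>0}$ satisfies \eqref{conj} and \eqref{star}.
\end{cor}
\pf Combine Theorems \ref{main} and \ref{compare}. \qed

\begin{ex}{\rm
The tableaux of Example \ref{example} are those of \cite[Examples 4.5 and 5.2]{K}. Here $U$ is the row $11$, $V$ has rows $12,\,4$, and \eqref{XY} gives
\[
X=\begin{array}{ccc}\bullet&\bullet&1\\ \bullet&1\end{array},\qquad
Y=\begin{array}{ccc}\bullet&\bullet&2\\ \bullet&1\\ 4\end{array}.
\]
Their matrices are the $N$ and $M$ found in Example \ref{example}. (In \cite[Example 5.2]{K} the entries $1$ and $2$ of $Y$ are printed in the opposite order; that tableau does not rectify to $V$.)}
\end{ex}

\section{Combinatorial description of $\B(\tU(\gl_\infty))$ at arbitrary level}
\subsection{}
Let $I=\Z$. We identify the fundamental weight $\Lambda_j$ with the sequence which is $1$ at $i\leq j$ and $0$ at $i>j$. This differs from the normalization in \cite{K} by a constant sequence, which has no effect on crystals. The set $P_k$ of weights of level $k\in\Z$ then consists of the sequences equal to $k$ for $i\ll0$ and to $0$ for $i\gg0$. Put
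\[
\B(\tU(\gl_\infty))_k=\bigsqcup_{\Lambda\in P_k}\B(\infty)\otimes T_\Lambda\otimes\B(-\infty).
\]
For $k\geq0$, let $\M_k$ be the set of matrices in $\cM_\Z$ which differ from $D_{k\Lambda_0}$ in finitely many entries, and put
\[
\widetilde{\M}_k=\M_0^\vee\otimes\M_k,\qquad \widetilde{\M}_{-k}=\M_k^\vee\otimes\M_0 .
\]

\begin{thm}\label{levels}
For every $k\in\Z$, the map $\Phi$ is an isomorphism of bicrystals $\B(\tU(\gl_\infty))_k\simeq\widetilde{\M}_k$, and for $\Lambda\in P_k$ it restricts to
\[
\B(\infty)\otimes T_\Lambda\otimes\B(-\infty)\simeq\{\,M^\vee\otimes N\in\widetilde{\M}_k\,|\,\wt N^t-\wt M^t=\Lambda\,\}.
\]
The identities \eqref{conj} and \eqref{star} hold under these isomorphisms. For $k=0$, the map $\Phi$ is the isomorphism of \cite[Theorem 7.4]{K}. In particular \cite[Conjecture 7.7]{K} also holds for $\gl_\infty$.
\end{thm}
\pf For $\Lambda\in P_k$, the displayed set of bimatrices is $\tM(\Lambda)$, and $\Lambda_i=0$ for $i\gg0$. So all assertions except the comparison with \cite{K} follow from Theorem \ref{main} and Proposition \ref{free}.

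The isomorphism of \cite[Section 7]{K} is defined on each $\B(\Lambda')\otimes\B(\Lambda'')^\vee$, with $\Lambda',\Lambda''$ dominant of the same level $m$, in the following way. Given an element, with image $b$ in $\tB_\Z$, choose $r$ so small that $b$ is supported in $J=[r+1,\infty)$ and $\Lambda'_i=\Lambda''_i=m$ for $i\leq r$. Then $\mu=\Lambda'|_J$ and $\nu=\Lambda''|_J$ are partitions. One applies the map $\psi_{\mu,\nu}$ for $\gl_J$, with the rows numbered $r+1,r+2,\ldots$, and extends the two matrices by zero. By Theorem \ref{compare}, the $J\times J$ block of the result is $\Phi_J(b|_J)$. Since $\Lambda'-\Lambda''$ vanishes outside $J$, the result is $\Phi(b)$ by Theorem \ref{main} (3). \qed

\subsection{}
We finish with the corresponding forms of Proposition \ref{bitableaux} and Corollary \ref{PW}.

\begin{cor}\label{anylevel}
Let $\Lambda'\in P_m$ and $\Lambda''\in P_n$ be dominant. Then $\Phi$ induces an isomorphism of $\gl_\infty$-crystals
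\[
\B(\Lambda')\otimes\B(-\Lambda'')\simeq\bigsqcup_\kappa SST_\Z(\Lambda''/\kappa)^\vee\otimes SST_\Z(\Lambda'/\kappa),
\]
where $\kappa$ runs over the dominant weights of level $\min(m,n)$ with $\kappa_i\leq\min(\Lambda'_i,\Lambda''_i)$ for all $i$.
\end{cor}
\pf By Theorem \ref{levels}, a bimatrix $\mat(Y)^\vee\otimes\mat(X)$ as in Proposition \ref{bitableaux} is admissible if and only if it lies in $\widetilde{\M}_{m-n}$. This happens exactly when $\kappa\in P_{\min(m,n)}$. \qed

\begin{cor}
For every $k\in\Z$, we have an isomorphism of bicrystals
\[
\B(\tU(\gl_\infty))_k\simeq\bigsqcup_{\Lambda\in P_k/\fS_\Z}
\bigl(\B(\Lambda^-)^\vee\otimes\B(\Lambda^+)\bigr)\times\bigl(\B(\Lambda^-)^\vee\otimes\B(\Lambda^+)\bigr),
\]
where $\tf_i^\ast$ and $\te_i^\ast$ act on the second factor as $\te_i$ and $\tf_i$, respectively.
\end{cor}
\pf Apply Corollary \ref{PW} to the $\fS_\Z$-stable set $P_k$. \qed

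\end{document}
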